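\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator\Qut{Qut}
\DeclareMathOperator\Rep{Rep}
\DeclareMathOperator\Vect{Vec}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ind{Ind}

\title{A Quantum O'Nan--Scott Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
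A transitive quantum permutation group is primitive if it is not contained in a nontrivial free wreath product. We prove a theorem of O'Nan--Scott type for the finite primitive ones. They fall into three families given by explicit group-theoretic data, and a residual case which can occur only if some finite quantum group is not weakly group-theoretical. For weakly group-theoretical quantum groups, which conjecturally are all the finite ones, this is a classification in every degree. Within this class we deduce analogues of theorems of Jordan, Galois and Burnside and of the Sims conjecture. In particular, only finitely many graphs of a given positive valency admit a non-classical primitive quantum group of this kind.
\end{abstract}

\maketitle

\section{Introduction}

Transitive permutation groups, and with them vertex transitive graphs, are usually studied in two steps. An imprimitive group is placed inside a wreath product of smaller groups. A primitive group is described by the O'Nan--Scott theorem \cite{DM}. How much of this method survives for the quantum permutation groups of Wang \cite{Wang}?

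The first step has received a good deal of attention. Bichon \cite{Bichon-wreath} introduced the free wreath product $\wr_*$. Following work of Banica and Bichon \cite{BB-free} and Chassaniol \cite{Chassaniol}, \'Arnad\'ottir, van Dobben de Bruyn, Kar, Roberson and Zeman \cite{Sabidussi} determined exactly when the quantum automorphism group $\Qut(X[Y])$ of a lexicographic product of finite graphs equals $\Qut(Y)\wr_*\Qut(X)$.

Our subject is the second step. Call a transitive quantum permutation group \emph{primitive} if it lies in no nontrivial free wreath product. Classification results are available in degree four \cite{BB-four} and, through subfactor theory, in degree five \cite[Chapter 10]{Banica-book}. In \cite{BB-four}, Banica and Bichon asked for quantum counterparts of the classical results on multiple transitivity and of Burnside's theorem on prime degree. Banica, Bichon and Natale \cite{BBN} constructed finite quantum permutation groups as cocycle twists and as bicrossed products. We are not aware of an earlier structure theorem for primitive quantum permutation groups of arbitrary degree.

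A finite quantum group $\G$ is \emph{weakly group-theoretical} if $\Rep(\G)$ is so in the sense of Etingof, Nikshych and Ostrik \cite{ENO}. This class contains finite groups, their duals, bicrossed products of groups, all cocycle twists of these, and all quantum groups of order $p^aq^b$. It is conjectured to contain every finite quantum group; see \cite{ENO,Natale}. The notation in our main theorem is explained in Section~\ref{sec:prelim}.

\begin{thm}\label{main}
Let $\G$ be a finite primitive quantum permutation group of degree $n$. Then $\G$ is of at least one of the following types.
\begin{enumerate}[label=\textup{\Roman*.}]
\item $\G$ is a cocycle twist of a primitive group $K\leq S_n$.
\item $\Rep(\G)\simeq\cC(K,H)$ for a primitive group $K\leq S_n$ with point stabilizer $H$, and $\G$ comes from a factorization $K=HL$.
\item $n=m^2$, and $\G$ is a cocycle twist of a finite group $K\leq\mathrm{PGL}_m(\C)$ whose only invariant unital subalgebras in $M_m(\C)$ are $\C$ and $M_m(\C)$.
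\item The core of $\cZ(\Rep(\G))$ is not pointed, and $\Rep(\G)$ is an equivariantization of a fusion category whose centre is this core.
\end{enumerate}
Types I--III occur precisely when $\G$ is weakly group-theoretical, and type IV precisely when it is not.
\end{thm}

Theorem~\ref{thm:data} lists all quantum groups of types I--III, together with their actions, in terms of a subgroup $L\leq K$ and a $2$-cocycle on $L$. Questions about them thus become questions about finite groups, and we obtain the following.

\begin{thm}\label{main2}
Let $\G$ be a finite, weakly group-theoretical, primitive quantum permutation group of degree $n$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There are finitely many such $\G$ for each $n$. Their order is at most $n!$, unless $n=4$ and the order is $60$.
\item If $n$ is a prime $p$, then $\G$ is a classical subgroup of $\mathrm{AGL}_1(p)$, or a cocycle twist of a doubly transitive group $K\leq S_p$, or the bicrossed product attached to the factorization $K=H\Z_p$ of such a group.
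\item If $\G$ is not classical and acts on a graph of valency $d\geq1$ on these $n$ points, then $n$ is bounded by a function of $d$.
\end{enumerate}
\end{thm}

Primitivity is essential in (a), since there are transitive finite quantum groups of unbounded order already in degree four \cite{BB-four}. Part (b) and Proposition~\ref{prop:multiple} answer the two questions of Banica and Bichon within our class. The results have two limits: we do not decide whether type IV occurs, and we do not treat infinite quantum groups.

The main outside input is Natale's theorem on the core \cite{Natale}. Our use of gradings is in the spirit of the Clifford theory of Galindo \cite{Galindo} and of Meir and Musicantov \cite{MM}. The constructions behind types I--III appear, in special cases, in \cite{Bichon-twist,BB-four,BBN}, and the commutativity condition in type I is a form of the coisotropy condition of Musto, Reutter and Verdon \cite{MRV}. The new point is that these constructions are exhaustive. This is particular to the primitive case, as weakly group-theoretical quantum groups need not be group-theoretical in general \cite{ENO}.

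Section~\ref{sec:prelim} collects the background. In Section~\ref{sec:algebras} we analyse primitive algebras in fusion categories, and in Section~\ref{sec:main} we deduce Theorem~\ref{main}. Section~\ref{sec:orders} treats orders, multiple transitivity and prime degree. Section~\ref{sec:graphs} gives the applications to graphs.

\section{Preliminaries}\label{sec:prelim}

We work over $\C$. Groups and graphs are finite, and subalgebras are unital. Our general reference for fusion categories is \cite{EGNO}.

\subsection{Primitive quantum permutation groups}
A \emph{quantum permutation group} $\G\subseteq\Sbb_n^+$ of \emph{degree} $n$ is a compact quantum group whose algebra $C(\G)$ is generated by the entries of a magic unitary $u=[u_{ij}]_{i,j\in[n]}$, with $\Delta(u_{ij})=\sum_k u_{ik}\otimes u_{kj}$. Its \emph{order} is $\dim C(\G)$. It is \emph{finite} if the order is finite, and \emph{classical} if $C(\G)$ is commutative. We say that $\G$ \emph{acts on} a graph $X$ with vertex set $[n]$ if $u$ commutes with the adjacency matrix. The largest such $\G$ is $\Qut(X)$.

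The \emph{orbits} and \emph{orbitals} of $\G$ are the classes of the equivalence relations given by $i\sim j$ if $u_{ij}\neq0$, and $(i,j)\sim(k,\ell)$ if $u_{ik}u_{j\ell}\neq0$. A scalar matrix commutes with $u$ if and only if it is constant on orbitals \cite{LMR}. We call $\G$ \emph{transitive} if it has one orbit, and \emph{doubly transitive} if it has two orbitals. If $\G$ is transitive, then each orbital is a regular digraph, and the valencies of the non-diagonal orbitals are the \emph{subdegrees} of $\G$.

The matrix $u$ defines a representation of $\G$ on $\C^n$. The unit, the pointwise multiplication and the map $\delta_i\mapsto\delta_i\otimes\delta_i$ are intertwiners.

\begin{definition}
A transitive $\G$ of degree $n\geq2$ is \emph{primitive} if $\C1$ and $\C^n$ are the only $\G$-invariant subalgebras of $\C^n$.
\end{definition}

The following folklore lemma shows that this agrees with the introduction.

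\begin{lem}
A transitive $\G$ of degree $n\geq2$ is imprimitive if and only if, after relabelling the points, $\G\subseteq\Sbb_a^+\wr_*\Sbb_b^+$ for some $a,b>1$.
\end{lem}
\begin{proof}
A subalgebra of $\C^n$ consists of the functions constant on the blocks of a partition. It is invariant exactly when the orthogonal projection $P$ onto it commutes with $u$. In that case transitivity makes the diagonal of $P$ constant, so all blocks have the same size $a$. Now $aP-I$ is the adjacency matrix of $\overline{K_b}[K_a]$, where $b=n/a$, and $\Qut(\overline{K_b}[K_a])=\Sbb_a^+\wr_*\Sbb_b^+$ by \cite{BB-free,Sabidussi}. The argument is reversible.
\end{proof}

\subsection{Algebras in fusion categories}\label{ss:algebras}
An algebra $A$ in a fusion category is \emph{connected} if $\dim\Hom(\one,A)=1$, and \emph{separable} if its multiplication has a section that is a map of bimodules. Separability is equivalent to semisimplicity of the category of right $A$-modules \cite[Proposition 2.7]{DMNO}. In particular, the internal endomorphism algebra of a nonzero object of a semisimple module category is separable.

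We call a connected separable algebra $A\neq\one$ \emph{primitive} if its only subalgebras are $\one$ and $A$. We write $\langle A\rangle$ for the fusion subcategory generated by $A$. Two pairs $(\cC,A)$ and $(\cC',A')$ are \emph{equivalent} if some tensor equivalence $\cC\to\cC'$ takes $A$ to an algebra isomorphic to $A'$. If $\G$ is finite and primitive, then $\C^n$ is a primitive algebra that generates the integral fusion category $\Rep(\G)$.

If $B$ is a connected separable algebra in $\cN$, then the $B$-bimodules form a fusion category ${}_B\cN_B$. The categories obtained in this way are those \emph{Morita equivalent} to $\cN$, and they have the same Drinfeld centre $\cZ(\cN)$. A nonzero algebra $A$ in ${}_B\cN_B$ is the same as an algebra in $\cN$ containing $B$, and its subalgebras are the algebras between $B$ and $A$. If $A$ is separable in ${}_B\cN_B$, then it is separable in $\cN$, as one sees by composing the sections $A\to A\otimes_BA\to A\otimes A$.

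\subsection{Gradings and the core}
A fusion category is \emph{pointed} if its simple objects are invertible. It is \emph{nilpotent} if it is obtained from $\Vect$ by repeated group-graded extensions, and \emph{weakly group-theoretical} if it is Morita equivalent to a nilpotent one.

If a group $Q$ acts on a fusion category $\cD$, then we have the equivariantization $\cD^Q$ and the $Q$-graded crossed product $\cD\rtimes Q$. The latter contains the group algebra $\C[Q]$. Taking the component of degree $e$ gives a tensor equivalence
\begin{equation}\label{eq:equiv}
{}_{\C[Q]}(\cD\rtimes Q)_{\C[Q]}\simeq\cD^Q;
\end{equation}
see \cite[Proposition 2.2]{ENO}.

The \emph{core} of a braided fusion category is obtained by choosing a maximal Tannakian subcategory $\mathcal E$ and de-equivariantizing the centralizer of $\mathcal E$ by $\mathcal E$. It does not depend on the choice \cite{DGNO}. We need only the following known facts about it.

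\begin{thm}[\cite{DMNO,ENO,Natale}]\label{thm:core}
Let $\cC$ be an integral fusion category.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\cC$ is Morita equivalent to a graded fusion category $\cN=\bigoplus_{g\in\Gamma}\cN_g$ such that $\cZ(\cN_e)$ is the core of $\cZ(\cC)$.
\item If $\cC$ is weakly group-theoretical, then the core of $\cZ(\cC)$ is pointed.
\end{enumerate}
\end{thm}
\begin{proof}
The core is Witt equivalent to $\cZ(\cC)$ and is therefore a Drinfeld centre \cite[Section 5]{DMNO}. So (a) follows from \cite[Theorem 1.3]{ENO}. In (b), the category $\cZ(\cC)$ is integral, and it is weakly group-theoretical by \cite[Proposition 4.1]{ENO}. By \cite[Theorem 1.1]{Natale}, an integral weakly group-theoretical braided fusion category has a pointed core.
\end{proof}

\subsection{Group-theoretical categories and their fibre functors}
Let $\Vect_K$ be the category of $K$-graded vector spaces. For $H\leq K$, let $\cC(K,H)$ be the category of $\C[H]$-bimodules in $\Vect_K$. It has dimension $|K|$, and $\cC(K,K)\simeq\Rep(K)$. If $Y\in\cC(K,H)$, then $H\cap gHg^{-1}$ acts on $Y_g$ by $y\mapsto hy(g^{-1}h^{-1}g)$. This identifies the objects supported on $HgH$ with the representations of $H\cap gHg^{-1}$.

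For a $2$-cocycle $\psi$ on a group $L$, a \emph{$\psi$-representation} is a module over the twisted group algebra $\C^\psi[L]$. We call $\psi$ \emph{nondegenerate} if $\C^\psi[L]$ is a matrix algebra. There is then a single irreducible $\psi$-representation, of degree $|L|^{1/2}$.

\begin{thm}[{Ostrik \cite[Section 3]{Ostrik}}]\label{thm:ostrik}
Let $L\leq K$ satisfy $K=HL$, and let $\psi$ be a $2$-cocycle on $L$ that is nondegenerate on $H\cap L$. Then the $\cC(K,H)$-module category $\cM$ of $\C[H]$--$\C^\psi[L]$-bimodules in $\Vect_K$ has a unique simple object $M$, and $F_{L,\psi}(Y)=\Hom(M,Y\otimes M)$ is a fibre functor on $\cC(K,H)$. Every fibre functor on $\cC(K,H)$ is isomorphic to one of these.
\end{thm}

When $H=K$, we may identify $\cM$ with the category of $\psi$-representations of $L$, on which $\Rep(K)$ acts through restriction. The quantum groups defined by these fibre functors are the \emph{cocycle twists} of $K$.

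\section{Primitive algebras in fusion categories}\label{sec:algebras}

In this section we set the fibre functor aside and determine the possibilities for the pair $(\Rep(\G),\C^n)$.

\subsection{The standard pairs}
Let $K$ be a primitive permutation group on a set $\Omega$ with $|\Omega|\geq2$, and let $H$ be a point stabilizer. The \emph{standard pairs of types I and II} are, respectively,
\[ (\Rep(K),\C^\Omega)\qquad\text{and}\qquad(\cC(K,H),\C[K]). \]
Next let $K\leq\mathrm{PGL}(V)$, with $\dim V\geq2$, be such that $\C$ and $\End(V)$ are the only $K$-invariant subalgebras of $\End(V)$. Then $(\Rep(K),\End(V))$ is a \emph{standard pair of type III}.

\begin{lem}\label{lem:standard}
In every standard pair $(\cC,A)$, the algebra $A$ is primitive and generates $\cC$.
\end{lem}
\begin{proof}
In types I and III, primitivity is part of the definition, and $A$ generates because it is a faithful representation of $K$.

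In type II, the algebra is connected since its component of degree $e$ is one-dimensional. The map $g\mapsto|\Omega|^{-1}\sum_{t\in K/H}gt\otimes t^{-1}$ shows that it is separable. Its subalgebras correspond to the subgroups between $H$ and $K$, so it is primitive.

The degree $g$ component of $A^{\otimes k}$ is spanned by the tensors $g_1\otimes\dots\otimes g_k$ with $g_1\cdots g_k=g$. Send such a tensor to $(g_1H,g_1g_2H,\dots,g_1\cdots g_{k-1}H)$. This gives an isomorphism
\begin{equation}\label{eq:fibre}
(A^{\otimes k})_g\cong\C[\Omega^{k-1}]
\end{equation}
of representations of $H\cap gHg^{-1}$. For large $k$ there is a regular orbit on $\Omega^{k-1}$, so $A^{\otimes k}$ contains every simple object.
\end{proof}

\subsection{Connected algebras in graded categories}
A connected separable algebra in a graded category behaves like a group algebra over its neutral component.

\begin{lem}\label{lem:graded}
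Let $\cN$ be a fusion category graded by $\Gamma$, and let $B=\bigoplus_g B_g$ be a connected separable algebra in $\cN$. Then $H=\{g:B_g\neq0\}$ is a subgroup, and $B_e$ is connected and separable. Moreover, $g\mapsto B_g$ defines a fully faithful tensor functor $\Vect_H\to{}_{B_e}\cN_{B_e}$ taking $\C[H]$ to $B$.
\end{lem}
\begin{proof}
Right $B$-modules are semisimple and $\End_B(B)=\Hom(\one,B)=\C$. Hence $B$ is a simple right module. The algebra $B_e$ is its internal endomorphism algebra for the action of $\cN_e$, so $B_e$ is connected and separable.

For $g\in H$, the image $B_gB$ of $B_g\otimes B$ is a nonzero submodule of $B$, so it equals $B$. Comparing degrees gives
\[ B_gB_h=B_{gh}\qquad(g\in H,\ h\in\Gamma). \]
Taking $h=g^{-1}$ shows that $g^{-1}\in H$. For $g,h\in H$ we get $B_{g^{-1}}B_{gh}=B_h\neq0$, so $gh\in H$.

Let $g,h\in H$ and put $T=B_g\otimes_{B_e}B_h$. The multiplication $\mu:T\to B_{gh}$ is onto. Consider the action $B_g\otimes B_{g^{-1}}\otimes T\to T$. In element notation it sends $a\otimes b\otimes(x\otimes y)$ to $abx\otimes y=a\otimes bxy$, so it factors through $\mathrm{id}\otimes\mathrm{id}\otimes\mu$. Thus $B_gB_{g^{-1}}=B_e$ annihilates $\ker\mu$, and $\mu$ is an isomorphism.

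By associativity these isomorphisms define a tensor functor. The objects $B_g$ are invertible, hence simple, and they lie in distinct degrees. So the functor is fully faithful.
\end{proof}

A primitive group is \emph{affine} if it has a nontrivial abelian normal subgroup. That subgroup is then regular and elementary abelian.

\begin{lem}\label{lem:affine}
Let a group $Q$ act on a pointed fusion category $\cD$ whose simple objects form an abelian group. Let $A$ be a primitive algebra in $\cD^Q$ that is connected as an algebra in $\cD$. Then $(\langle A\rangle,A)$ is equivalent to a standard pair of type I with $K$ affine.
\end{lem}
\begin{proof}
Grade $\cD$ by its group of simple objects, so that $A_e=\one$. By Lemma~\ref{lem:graded}, the support of $A$ is a subgroup $E$, and $v\mapsto A_v$ is a fully faithful tensor functor $\Phi:\Vect_E\to\cD$.

The equivariant structure of $A$ consists of algebra isomorphisms $q(A)\to A$ that are compatible with composition in $Q$. Hence $E$ is $Q$-invariant, and these isomorphisms restrict to isomorphisms $q(A_v)\to A_{q(v)}$. Let $Q$ act on $\Vect_E$ by permuting degrees. The restricted maps are then monoidal natural isomorphisms $q\circ\Phi\cong\Phi\circ q$, compatible with composition.

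So $\Phi$ induces a fully faithful tensor functor
\[ \Rep(\widehat E\rtimes Q)\simeq(\Vect_E)^Q\longrightarrow\cD^Q, \]
which takes $\C^{\widehat E}\cong\C[E]$ to $A$. Let $K$ be the permutation group induced by $\widehat E\rtimes Q$ on $\widehat E$. Then $(\langle A\rangle,A)\simeq(\Rep(K),\C^{\widehat E})$, and $K$ is primitive because $A$ is.
\end{proof}

\subsection{The classification}
The proof of the next theorem produces three natural subalgebras in succession. Primitivity forces each of them to be trivial or everything.

\begin{thm}\label{thm:pairs}
Let $A$ be a primitive algebra that generates an integral fusion category $\cC$. Then either $(\cC,A)$ is equivalent to a standard pair, or $\cC\simeq\cD^H$ for a group $H$ and a fusion category $\cD$ such that $\cZ(\cD)$ is the core of $\cZ(\cC)$ and is not pointed.
\end{thm}
\begin{proof}
Choose $\cN$ as in Theorem~\ref{thm:core}(a), and write $\cC={}_B\cN_B$ with $B$ connected and separable. Regard $A$ as a separable algebra in $\cN$ containing $B$. By Lemma~\ref{lem:graded}, the support $H$ of $B$ is a subgroup of $\Gamma$. Put $\cN'={}_{B_e}\cN_{B_e}$. This is again a $\Gamma$-graded fusion category, and $\cC={}_B\cN'_B$.

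The object $A_H=\bigoplus_{h\in H}A_h$ is an algebra between $B$ and $A$. It therefore equals $B$ or $A$.

\smallskip\noindent\emph{Case 1: $A_H=B$.}
Here $A_e=B_e$, so $A$ is connected in $\cN$. By Lemma~\ref{lem:graded}, its support is a group $K>H$, and there is a fully faithful tensor functor $\Vect_K\to\cN'$ taking $\C[K]$ to $A$ and $\C[H]$ to $B$. Passing to bimodules gives a fully faithful tensor functor $\cC(K,H)\to\cC$ taking $\C[K]$ to $A$.

Let $N$ be the largest normal subgroup of $K$ contained in $H$. The assignment $gN\mapsto\C[gN]$ embeds $\Vect_{K/N}$ fully faithfully in $\cC(K,N)$. Hence it embeds $\cC(K/N,H/N)$ in $\cC(K,H)$, taking $\C[K/N]$ to $\C[K]$. Since $A$ generates $\cC$, both embeddings into $\cC$ are equivalences. Comparing dimensions gives $N=1$. A subgroup strictly between $H$ and $K$ would give a proper nontrivial subalgebra of $A$. So $K$ acts faithfully and primitively on $K/H$, and the pair is of type II.

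\smallskip\noindent\emph{Case 2: $A_H=A$.}
Since $A$ generates $\cC$, all objects of $\cC$ are supported on $H$. Put $\cD=\cN'_e$. This category is Morita equivalent to $\cN_e$, so $\cZ(\cD)$ is the core of $\cZ(\cC)$.

By Lemma~\ref{lem:graded}, the objects $B_h$ define a tensor functor $\Vect_H\to\cN'$. Conjugation by them is an action of $H$ on $\cD$. As $\cN'_h=\cD\otimes B_h$, we obtain $\bigoplus_{h\in H}\cN'_h\simeq\cD\rtimes H$, with $B$ corresponding to $\C[H]$. Therefore $\cC\simeq\cD^H$ by \eqref{eq:equiv}.

Now view $A$ as an $H$-equivariant separable algebra in $\cD$. Its isotypic component $\Hom_\cD(\one,A)\otimes\one$ is an equivariant subalgebra, so it is $A$ or $\one$.

Suppose it is $A$. Then $A$ lies in $\Vect^H=\Rep(H)$, so it is an ordinary semisimple algebra with an action of $H$. Moreover $\cC=\Rep(K)$, where $K$ is the image of $H$ in the automorphism group of $A$. The centre of $A$ is an invariant subalgebra, so $A$ is commutative or a matrix algebra. These alternatives give types I and III.

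Suppose instead that it is $\one$, that is, $A$ is connected in $\cD$. If $\cZ(\cD)$ is not pointed, then the second alternative of the theorem holds. Assume that $\cZ(\cD)$ is pointed. Every simple object of $\cD$ occurs in the image of the forgetful functor $\cZ(\cD)\to\cD$. So $\cD$ is pointed, and its group of simple objects is a quotient of the abelian group of simple objects of $\cZ(\cD)$. By Lemma~\ref{lem:affine}, the pair is of type I.
\end{proof}

The three types are not disjoint, and the following overlap will be useful.

\begin{prop}\label{prop:overlap}
If the group $K$ of a standard pair has a nontrivial abelian normal subgroup $N$, then the pair is equivalent to one of type I whose group is affine.
\end{prop}
\begin{proof}
There is nothing to prove in type I. In type II we have $K=N\rtimes H$. By \eqref{eq:equiv}, $\cC(K,H)\simeq(\Vect_N)^H$, and $\C[K]$ corresponds to $\C[N]$, which is connected in $\Vect_N$. In type III we have $\Rep(K)\simeq\Rep(N)^{K/N}$. The fixed algebra $\End(V)^N$ is $K$-invariant and proper, so it is $\C$. Thus $\End(V)$ is connected in $\Rep(N)$. Lemma~\ref{lem:affine} applies in both cases.
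\end{proof}

\section{The quantum O'Nan--Scott theorem}\label{sec:main}

It remains to decide which fibre functors turn the algebra of a standard pair into the algebra of functions on a set.

\subsection{Recovering the quantum group}
Let $(\cC,A)$ be a standard pair and let $F=F_{L,\psi}$ be a fibre functor on $\cC$. We may take $\psi$ to have values in the unit circle. Then $\cC$ and $F$ are unitary and $A$ is a $C^*$-algebra object. By Tannaka--Krein duality \cite{Woronowicz}, $F$ defines a finite quantum group of order $|K|$ acting on the $C^*$-algebra $F(A)$. By Lemma~\ref{lem:standard}, the action is faithful and ergodic, and has no proper nontrivial invariant subalgebra.

If $F(A)$ is commutative, we therefore obtain a primitive quantum permutation group \cite{Wang}. Its magic unitary is the matrix of the coaction in the basis of minimal idempotents of $F(A)$. The involution is determined by $u_{ij}^*=u_{ij}$. So the triple $(\cC,A,F)$, taken up to algebraic equivalence, determines the quantum permutation group up to relabelling the points.

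\begin{thm}\label{thm:data}
The finite weakly group-theoretical primitive quantum permutation groups of degree $n$ are exactly those obtained from a standard pair, a subgroup $L\leq K$ and a $2$-cocycle $\psi$ on $L$, subject to the condition below for the type of the pair.
\begin{enumerate}[label=\textup{\Roman*.}]
\item $|\Omega|=n$, the cocycle $\psi$ is nondegenerate, and the irreducible $\psi$-representation $W$ of $L$ is multiplicity-free on every point stabilizer $L_x$.
\item $|\Omega|=n$, the group $L$ is transitive, $\psi$ is nondegenerate on $S=H\cap L$, and all irreducible $\psi$-representations of $L$ have degree $|S|^{1/2}$.
\item $(\dim V)^2=n$, the cocycle $\psi$ is nondegenerate, and $V^*\otimes W$ is a multiplicity-free projective representation of $L$, where $W$ is as in I.
\end{enumerate}
In each case the quantum group has order $|K|$.
\end{thm}
\begin{proof}
Let $\G$ be finite, primitive and weakly group-theoretical. By Theorems~\ref{thm:core}(b) and \ref{thm:pairs}, the pair $(\Rep(\G),\C^n)$ is equivalent to a standard pair. By Theorem~\ref{thm:ostrik}, the forgetful functor corresponds to some $F=F_{L,\psi}$. Conversely, the category in a standard pair is Morita equivalent to $\Vect_K$, so it is weakly group-theoretical.

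We must determine when $F(A)$ is commutative. Up to reversing the product,
\[ F(A)=\Hom(M,A\otimes M)\cong\End_A(A\otimes M) \]
as algebras. So $F(A)$ is commutative if and only if $A\otimes M$ is multiplicity-free as an $A$-module in $\cM$.

In type I, the $A$-modules in $\cM$ are the vector bundles on $\Omega$ with a compatible $\psi$-action of $L$. Such a bundle is determined by its fibres, as $\psi$-representations of $L_x$, with one $x$ from each orbit. The module $A\otimes W$ is the constant bundle with fibre $W$, which gives condition I.

In type III, every $A$-module in $\cM$ has the form $V\otimes U$ for a unique projective representation $U$ of $L$ with the appropriate cocycle. Since $A\otimes W=V\otimes(V^*\otimes W)$, we get condition III.

In type II, the equality $K=HL$ says that $L$ is transitive. The $A$-modules in $\cM$ are the $\C[K]$--$\C^\psi[L]$-bimodules in $\Vect_K$. The functor $\C\otimes_{\C[K]}-$ identifies them with $\psi$-representations of $L$, and it takes $A\otimes M$ to $\C\otimes_{\C[H]}M$. This space is graded by $H\backslash K$, on which $L$ acts transitively. Its component at $H$ is the irreducible $\psi$-representation $W_0=M_e$ of $S$. It is therefore $\Ind_S^LW_0$. An irreducible $\psi$-representation $U$ of $L$ restricts to a multiple of $W_0$, so it occurs in $\Ind_S^LW_0$ with multiplicity $\dim U/|S|^{1/2}$. This gives condition II.
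\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\G$ is weakly group-theoretical, then it is of type I, II or III by Theorem~\ref{thm:data}, and it is not of type IV by Theorem~\ref{thm:core}(b). Otherwise $\Rep(\G)$ is not Morita equivalent to any $\Vect_K$. This excludes types I--III, and Theorem~\ref{thm:pairs} gives type IV.
\end{proof}

\subsection{Examples}
In type I, the choice $L=1$ gives $K$ itself. For $K=S_n$ with $n\geq4$, one may also take $L=\langle(1\,2),(3\,4)\rangle$ with its nondegenerate cocycle; compare \cite{Bichon-twist}.

Condition II holds whenever $L$ is an abelian regular subgroup and $\psi=1$. Then $C(\G)$ is the bicrossed product $\C^H\#\C[L]$ considered in \cite{BBN}. For instance, the Mathieu groups $M_{11}$ and $M_{23}$ give quantum groups of degrees $11$ and $23$. When $K$ is nonabelian simple, such a quantum group is not a twist of any group $K'$. Indeed, $\Vect_{K'}$ would be Morita equivalent to $\Vect_K$, which forces $K'\cong K$ \cite{Naidu}. But $\cC(K,H)$ has the proper nontrivial fusion subcategory $\Rep(H)$, whereas $\Rep(K)$ has none.

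Condition III holds whenever $L$ is abelian of order $n$ and irreducible on $V$, with $W=V|_L$. The group $A_5\leq\mathrm{PGL}_2(\C)$ gives the quantum group of order $60$ and degree $4$ from \cite{BB-four}. Valentiner's group $A_6\leq\mathrm{PGL}_3(\C)$, with $L$ a Sylow $3$-subgroup, gives one of order $360$ and degree $9$.

\section{Orders, multiple transitivity and prime degree}\label{sec:orders}

In this section $\G$ is a finite weakly group-theoretical primitive quantum permutation group of degree $n$, with data $K,L,\psi$ as in Theorem~\ref{thm:data}. Several of the results on finite groups quoted here and in Section~\ref{sec:graphs} depend on the classification of finite simple groups.

\begin{proof}[Proof of Theorem~\ref{main2}(a)]
The order of $\G$ is $|K|$, which is at most $n!$ in types I and II. In type III, put $m=\dim V$. The preimage of $K$ in $\mathrm{SL}(V)$ is a finite irreducible linear group. It is primitive, since a system of imprimitivity would give an invariant commutative subalgebra of $\End(V)$.

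By Collins \cite[Theorem A]{Collins}, we have $|K|\leq60$ for $m=2$, $|K|\leq360$ for $m=3$, and $|K|\leq\max\{(m+1)!,10^{12}\}$ in general. Thus $|K|\leq(m^2)!$ for $m\geq3$. For $m=2$, the group $K$ is $A_4$, $S_4$ or $A_5$. Finally, there are only finitely many standard pairs with $|K|$ bounded, and each has finitely many fibre functors.
\end{proof}

Next comes an analogue of Galois' theorem. A fusion category is \emph{solvable} if it is Morita equivalent to one obtained from $\Vect$ by repeated extensions by cyclic groups.

\begin{prop}\label{prop:galois}
A finite primitive quantum permutation group with solvable representation category is of type I with $K$ affine. In particular, its degree is a prime power. This applies whenever its order is $p^aq^b$ with $p,q$ prime.
\end{prop}
\begin{proof}
Solvable categories are weakly group-theoretical, so Theorem~\ref{thm:data} applies. Solvability is a Morita invariant, and $\Rep(K)$ is solvable only if $K$ is \cite[Proposition 4.5]{ENO}. Now use Proposition~\ref{prop:overlap}. The last assertion follows from \cite[Theorem 1.6]{ENO}.
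\end{proof}

Multiple transitivity can be measured by $c_k(\G)=\dim\Hom(\one,u^{\otimes k})$. For a classical group this counts the orbits on $k$-tuples. In general $c_2$ is the number of orbitals, and $c_4(\Sbb_n^+)=14$ for $n\geq4$.

\begin{prop}\label{prop:multiple}
In types I and II, $c_k(\G)$ is the number of orbits of $K$ on $\Omega^k$. In type III, it is the dimension of the commutant of $K$ on $V^{\otimes k}$. Consequently:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\G$ is doubly transitive if and only if $K$ is doubly transitive \textup(types I and II\textup) or irreducible on $\mathfrak{sl}(V)$ \textup(type III\textup).
\item If $n\geq5$, then $c_4(\G)\geq15$. Equality holds exactly when $\G$ is of type I or II and $K$ is $S_n$, or $A_n$ with $n\geq6$, or $M_n$ with $n\in\{11,12,23,24\}$.
\end{enumerate}
\end{prop}
\begin{proof}
We have $c_k(\G)=\dim\Hom(\one,A^{\otimes k})$, which gives the formulas in types I and III. In type II, by \eqref{eq:fibre}, this is the number of orbits of $H$ on $\Omega^{k-1}$, and hence of $K$ on $\Omega^k$. Part (a) follows.

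In types I and II, $c_4\geq15$ with equality exactly when $K$ is $4$-transitive, and the $4$-transitive groups are those listed \cite{DM}. In type III we have $\dim V\geq3$, so $c_4\geq23$ by Schur--Weyl duality.
\end{proof}

The groups occurring in (a) have been classified; see \cite{DM} and \cite{BNRT}.

\begin{proof}[Proof of Theorem~\ref{main2}(b)]
Type III is impossible, since $p$ is not a square. Suppose that $K$ is solvable. By Proposition~\ref{prop:overlap}, we may assume type I with $K\leq\mathrm{AGL}_1(p)$. The order of $L$ is a square, so it is prime to $p$ and $L$ is cyclic. A nontrivial cyclic group has no nondegenerate cocycle. Hence $L=1$ and $\G=K$.

If $K$ is not solvable, then it is doubly transitive by Burnside's theorem. It remains to show that $S=1$ in type II, for then $L\cong\Z_p$ and $\psi$ is a coboundary.

Condition II says that $\C^\psi[L]$ is a sum of $p$ matrix algebras, onto each of which $\C^\psi[S]$ projects isomorphically. So the commutant of $\C^\psi[S]$ is the centre of $\C^\psi[L]$, and it has dimension $p$. Write $\bar x$ for the basis element attached to $x\in L$. Recall that $x$ is \emph{$\psi$-regular} if $\bar x$ commutes with $\bar y$ for all $y\in C_L(x)$. The number of conjugacy classes of such elements is the dimension of the centre, namely $p$.

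Let $x$ be $\psi$-regular. The support of $\sum_{s\in S}\bar s\bar x\bar s^{-1}$ is exactly the $S$-class of $x$, because regularity prevents cancellation. This sum commutes with $\C^\psi[S]$, so it is central. Hence the $S$-class of $x$ is its whole $L$-class, and $L=SC_L(x)$. Thus $C_L(x)$ is transitive, so all cycles of $x$ have the same length. It follows that $x=1$ or $x$ is a $p$-cycle.

So $L$ has at least $p-1$ classes of $p$-cycles, each of size $|L|/p=|S|$. This leaves at most $|S|$ other elements, and they include every point stabilizer. All point stabilizers therefore coincide, and $S=1$.
\end{proof}

\section{Graphs with a primitive quantum group of automorphisms}\label{sec:graphs}

The Sims conjecture, proved in \cite{CPSS}, states that the point stabilizers of a primitive group with a subdegree at most $d$ have order at most some function $s(d)$. In our setting a stronger conclusion holds for the non-classical quantum groups.

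\begin{thm}\label{thm:sims}
There is a function $f$ such that every finite weakly group-theoretical primitive quantum permutation group with a subdegree $d$ and degree $n>f(d)$ is classical.
\end{thm}
\begin{proof}
Let $\G$ be such a quantum group, with standard pair $(\cC,A)$, and let $R$ be a non-diagonal orbital of valency $d$. The functions supported on $R$ form a sub-bimodule $Y$ of $A\otimes A$ in $\cC$. As an object of ${}_A\cC_A$, it has Frobenius--Perron dimension $|R|/n=d$. It does not contain the unit object, since $R$ misses the diagonal.

We first reduce to type I. In type II we have ${}_A\cC_A=\cC(K,K)\simeq\Rep(K)$, and $A\otimes A$ corresponds to $\C^\Omega$. In type III, the functor $U\mapsto V\otimes U\otimes V^*$ identifies $\Rep(K)$ with ${}_A\cC_A$, and $A\otimes A$ corresponds to $\End(V)$. In both cases $Y$ gives a $d$-dimensional subrepresentation $U$, without nonzero fixed vectors, of a primitive algebra on which $K$ acts faithfully.

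The kernel of $K$ on $U$ is normal. Its fixed subalgebra is $K$-invariant and contains $U$, so it is the whole algebra. Hence $K$ embeds in $\mathrm{GL}_d(\C)$. By Jordan's theorem, $K$ has an abelian normal subgroup of index at most a constant $J(d)$. If this subgroup is trivial, then $n\leq|K|\leq J(d)$. Otherwise Proposition~\ref{prop:overlap} lets us pass to type I.

Assume now that the data $K,L,\psi$ are of type I. Then $Y$ corresponds to a union of non-diagonal orbitals of $K$ of total valency $d$, so $|H|\leq s(d)$. If $L=1$, then $\G=K$ is classical, so suppose $L\neq1$. For every $x\in\Omega$, the restriction of $W$ to $L_x$ is multiplicity-free. Therefore
\[ |L|^{1/2}=\dim W\leq\dim\C^\psi[L_x]=|L_x|\leq|H|. \]
In particular every $L_x$ is nontrivial. So some $g\in L\setminus\{1\}$ fixes at least $n/|L|\geq n/|H|^2$ points. The proportion of points fixed by $g$ is $|g^K\cap H|/|g^K|$, which gives $|g^K|\leq|H|^3$.

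Consider the kernel of the conjugation action of $K$ on $g^K$. It preserves the fixed set of $g$, which is nonempty and proper. So it is an intransitive normal subgroup of a primitive group, and hence trivial. We conclude that $n\leq|K|\leq(s(d)^3)!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}(c)]
The arcs of the graph form a nonempty union of non-diagonal orbitals of $\G$. So $\G$ has a subdegree at most $d$, and Theorem~\ref{thm:sims} applies.
\end{proof}

For full quantum automorphism groups, type I has a direct combinatorial meaning.

\begin{prop}\label{prop:qiso}
Let $X$ be a graph such that $\Qut(X)$ is given by data of type I. Then $X$ is quantum isomorphic to a graph $X_0$ whose quantum automorphism group is the classical primitive group $K$.
\end{prop}
\begin{proof}
We use the following results from \cite{MR}. The intertwiners between tensor powers of the fundamental representation of $\Qut(X)$ are generated by the unit and multiplication of $\C^n$, their adjoints, and the adjacency matrix. The number of homomorphisms from a planar graph to $X$ is the value of a closed expression in these maps. Two graphs are quantum isomorphic if all these numbers agree.

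The equivalence $(\Rep(\Qut(X)),\C^n)\simeq(\Rep(K),\C^\Omega)$ preserves the unit and the multiplication. It also preserves their adjoints, because $\delta_i\mapsto\delta_i\otimes\delta_i$ is the unique bimodule section of the multiplication, and the adjoint of the unit is its counit. Entrywise products and transposes can be written in terms of these maps. So the adjacency matrix of $X$ is sent to the adjacency matrix of a graph $X_0$ on $\Omega$.

All intertwiners between tensor powers of $\C^\Omega$ in $\Rep(K)$ are now generated by the maps attached to $X_0$. Hence $\Qut(X_0)=K$. Closed expressions have the same values for $X$ and $X_0$, so the two graphs are quantum isomorphic.
\end{proof}

For example, suppose that $\Qut(X)$ is primitive of order $p^aq^b$. By Propositions~\ref{prop:galois} and \ref{prop:qiso}, $X$ is quantum isomorphic to a Cayley graph of an elementary abelian group, and that Cayley graph has no quantum symmetry.

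\section{Conclusion}

Free wreath products account for the imprimitive quantum permutation groups, and we have described the finite primitive ones. Every weakly group-theoretical example is built from a primitive permutation group or a primitive linear group, together with a subgroup carrying a cocycle. This yields bounds on orders, the classification in prime degree, and rigidity for graphs of bounded valency. If every finite quantum group is weakly group-theoretical, as conjectured, then type IV is empty and these results cover all finite primitive quantum permutation groups. Infinite ones, such as $\Sbb_n^+$ for $n\geq4$, lie outside the reach of our method, which depends on the core of a fusion category.

\begin{thebibliography}{99}

\bibitem{Sabidussi} A. S. \'Arnad\'ottir, J. van Dobben de Bruyn, P. N. Kar, D. E. Roberson and P. Zeman, \emph{Quantum Sabidussi's theorem}, arXiv preprint, February 2024.

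\bibitem{Banica-book} T. Banica, \emph{Quantum permutation groups}, arXiv:2012.10975.

\bibitem{BB-free} T. Banica and J. Bichon, \emph{Free product formulae for quantum permutation groups}, J. Inst. Math. Jussieu \textbf{6} (2007).

\bibitem{BB-four} T. Banica and J. Bichon, \emph{Quantum groups acting on 4 points}, J. Reine Angew. Math. \textbf{626} (2009).

\bibitem{BBN} T. Banica, J. Bichon and S. Natale, \emph{Finite quantum groups and quantum permutation groups}, Adv. Math. \textbf{229} (2012).

\bibitem{BNRT} E. Bannai, G. Navarro, N. Rizo and P. H. Tiep, \emph{Unitary $t$-groups}, J. Math. Soc. Japan \textbf{72} (2020).

\bibitem{Bichon-twist} J. Bichon, \emph{Quelques nouvelles d\'eformations du groupe sym\'etrique}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{330} (2000).

\bibitem{Bichon-wreath} J. Bichon, \emph{Free wreath product by the quantum permutation group}, Algebr. Represent. Theory \textbf{7} (2004).

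\bibitem{CPSS} P. J. Cameron, C. E. Praeger, J. Saxl and G. M. Seitz, \emph{On the Sims conjecture and distance transitive graphs}, Bull. London Math. Soc. \textbf{15} (1983).

\bibitem{Chassaniol} A. Chassaniol, \emph{Quantum automorphism group of the lexicographic product of finite regular graphs}, J. Algebra \textbf{456} (2016).

\bibitem{Collins} M. J. Collins, \emph{Bounds for finite primitive complex linear groups}, J. Algebra \textbf{319} (2008).

\bibitem{DMNO} A. Davydov, M. M\"uger, D. Nikshych and V. Ostrik, \emph{The Witt group of non-degenerate braided fusion categories}, J. Reine Angew. Math. \textbf{677} (2013).

\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation groups}, Springer, 1996.

\bibitem{DGNO} V. Drinfeld, S. Gelaki, D. Nikshych and V. Ostrik, \emph{On braided fusion categories I}, Selecta Math. \textbf{16} (2010).

\bibitem{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories}, American Mathematical Society, 2015.

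\bibitem{ENO} P. Etingof, D. Nikshych and V. Ostrik, \emph{Weakly group-theoretical and solvable fusion categories}, Adv. Math. \textbf{226} (2011); arXiv:0809.3031.

\bibitem{Galindo} C. Galindo, \emph{Clifford theory for tensor categories}, J. London Math. Soc. \textbf{83} (2011).

\bibitem{LMR} M. Lupini, L. Man\v{c}inska and D. E. Roberson, \emph{Nonlocal games and quantum permutation groups}, J. Funct. Anal. \textbf{279} (2020).

\bibitem{MR} L. Man\v{c}inska and D. E. Roberson, \emph{Quantum isomorphism is equivalent to equality of homomorphism counts from planar graphs}, Proc. 61st IEEE Symposium on Foundations of Computer Science, 2020.

\bibitem{MM} E. Meir and E. Musicantov, \emph{Module categories over graded fusion categories}, J. Pure Appl. Algebra \textbf{216} (2012).

\bibitem{MRV} B. Musto, D. Reutter and D. Verdon, \emph{The Morita theory of quantum graph isomorphisms}, Comm. Math. Phys. \textbf{365} (2019).

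\bibitem{Naidu} D. Naidu, \emph{Categorical Morita equivalence for group-theoretical categories}, Comm. Algebra \textbf{35} (2007).

\bibitem{Natale} S. Natale, \emph{The core of a weakly group-theoretical braided fusion category}, Internat. J. Math. \textbf{29} (2018); arXiv:1704.03523.

\bibitem{Ostrik} V. Ostrik, \emph{Module categories over the Drinfeld double of a finite group}, Int. Math. Res. Not. (2003), no.~27.

\bibitem{Wang} S. Wang, \emph{Quantum symmetry groups of finite spaces}, Comm. Math. Phys. \textbf{195} (1998).

\bibitem{Woronowicz} S. L. Woronowicz, \emph{Tannaka--Krein duality for compact matrix pseudogroups. Twisted $SU(N)$ groups}, Invent. Math. \textbf{93} (1988).

\end{thebibliography}

\end{document}
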